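\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amssymb,geometry}
\allowdisplaybreaks
\def\E{{\mathbb E}}\def\R{{\mathbb R}}\def\N{{\mathbb N}}
\def\F{{\mathcal F}}\def\indic{{\mathbf 1}}
\newcommand{\mt}[1]{\boldsymbol{#1}}
\newcommand{\braket}[1]{\left\langle #1\right\rangle}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}
\title[Random coefficients and bounded regressors]{Short proofs of the
minimax lower bounds and adaptive rates for random coefficients with
bounded regressors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: Minimax, Moment Matching, Random Coefficients,
Thresholding.}

\begin{abstract}
We study the estimation of the joint density of a random intercept and random
slopes when the regressors only vary over a cube. The minimax lower bounds of
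Gaillac and Gautier for this problem rest on fine estimates of prolate
spheroidal wave functions and of their derivatives in the bandwidth. We prove
all of them by matching moments and applying Taylor's formula. The argument
needs fewer assumptions and gives lower bounds which are at least as large.
For bounded slopes, it gives the exact rate for every degree of ordinary
smoothness. We also show that their adaptive rates are attained by a
thresholding estimator, whose analysis needs no uniform bound on the singular
functions.
\end{abstract}
\maketitle

\section{Introduction}
The effect of an explanatory variable usually differs from one individual to
another. A simple way to allow for this is to write
\begin{equation}\label{eRC}
Y=\alpha+\mt\beta^{\top}\mt X,\qquad (\alpha,\mt\beta)\text{ independent of }\mt X,
\end{equation}
where $\mt\beta$ and $\mt X$ take values in $\R^p$. The goal is to estimate
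the density $f$ of $(\alpha,\mt\beta)$ from $n$ independent copies of
$(Y,\mt X)$. When $\mt X$ is bounded, the data only reveal the Fourier
transform of $f$ on a cone, and the problem is severely ill-posed.

\cite{HKM} and \cite{HM} obtain rates for regressors with full support, and
\cite{BM} proves consistency without this condition. The minimax theory for
bounded regressors is due to Gaillac and Gautier \cite{GG}, whose statements we
cite with the numbering of the arXiv version. Their main theorem, Theorem 1,
gives four lower bounds. Their Theorem 4 gives rates for a data-driven
estimator. We know of no other proof of these results.

The smoothness classes of \cite{GG} are defined through singular bases which
change with the frequency. Its lower bounds perturb a density by one of these
moving functions. Keeping the result nonnegative and bounding a $\chi^2$
divergence then requires two derivatives of the prolate spheroidal wave
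functions (PSWF) in the bandwidth, uniformly in the index and in the argument.
This takes most of its Section B.2. Its upper bounds use two nested
Goldenshluger-Lepski rules, Talagrand's inequality, and sup-norm bounds on the
singular functions.

This paper proves Theorem 1 of \cite{GG} in full, in a stronger form, without
these estimates. In model \eqref{eRC} we take $\alpha$ independent of
$\mt\beta$ and perturb the law of one slope by a polynomial with $N$ vanishing
moments. Nonnegativity is then immediate, and Taylor's formula bounds the total
variation distance by $1/N!$. It remains to check that polynomials are smooth
with respect to the moving bases. This is Lemma \ref{lem:taylor}, which is
again Taylor's formula. We then obtain the rates of Theorem 4 of \cite{GG} from
Bernstein's inequality. We do so for a different and simpler estimator, and we
prove nothing about the estimator of \cite{GG}.

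Several ideas come from earlier work. The framework and the series coefficients
are those of \cite{GG}. Orthogonal polynomials are a known tool for mixture
models (see \cite{Hen,RR}), and the same logarithmic rate appears in
\cite{Hen,Mei}. \cite{HM} uses dilated band-limited perturbations for random
coefficients. \cite{BK} bounds the Legendre coefficients of the PSWF, and Lemma
\ref{lem:taylor} is a crude analogue which covers both of our weights.
\cite{JKS,BJK,Note} bound the singular values by the min-max principle and a
Tur\'an type inequality, and Lemma \ref{lem:sv} follows them. Hard thresholding
is from \cite{DJ}, truncated means are used as in \cite{BCL}, and the
interpolation is that of \cite{DS}.

\section{Notations}
We write $\wedge$ and $\vee$ for minimum and maximum, $\ln_2=\ln\ln$,
$\mathcal X=[-x_0,x_0]^p$, and $\mathcal D$ for the set of densities.
Throughout $q\in\{1,\infty\}$, $k_1=1$, and $k_\infty=p$, so that
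$|\mt m|_1\le k_q|\mt m|_q$. The weight $W_{\mathcal S}$ equals $1$ on
$\mathcal S$ and $\infty$ elsewhere, and $W$ is either $W_{[-R,R]}$ or
$\cosh(\cdot/R)$. The norm and scalar product of $L^2(W)$ and of
$L^2(W^{\otimes p})$ are $\|\cdot\|$ and $\braket{\cdot,\cdot}$. Unweighted
$L^2$ norms are $\|\cdot\|_2$. We use
$\F[h](\mt\xi)=\int e^{i\mt\xi^\top\mt b}h(\mt b)d\mt b$, and
$F(t)=\F_{\rm 1st}[f](t,\cdot)$ is the transform of $f$ in its first variable.

Let $\Pi_N=\{Q/W:\ Q\text{ polynomial},\ \deg Q\le N\}$ and
$\nu_k(h)=\int b^kh(b)db$. We say that $h$ has $N$ vanishing moments if
$\nu_k(h)=0$ for $k<N$. Constants $A\ge1$ depend only on $R$. Constants $C$ may
depend on all fixed parameters, but not on $n$, $t$, or $f$. Both can change
from line to line.

\section{Preliminaries}
The next assumption is only used for the upper bounds.
\begin{assumption}\label{ass}
\begin{enumerate}[(H1.1)]
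\item $\mt X$ takes values in $\mathcal X$ and has a density
$f_{\mt X}\ge1/c_{\mt X}$ there;
\item an estimator $\widehat f_{\mt X}$ is computed from an independent sample
$\mathcal G$.
\end{enumerate}
\end{assumption}
If the support of $\mt X$ is larger, we discard the observations outside
$\mathcal X$, and $f_{\mt X}$ is the conditional density. For a fixed
$\mathbb P(\mt X\in\mathcal X)>0$ this does not change the rates: a fixed
fraction of the sample is retained outside an event of exponentially small
probability, and the norms of our estimators are at most a power of $n$.

\subsection{Inverse problem in Hilbert spaces}
For $c\neq0$, let $\F_c:L^2(W)\to L^2([-1,1])$ map $h$ to $\F[h](c\,\cdot)$.
It is Hilbert-Schmidt, and it is injective because $\F[h]$ is analytic on $\R$.
Let $(\sigma_m^c,\varphi_m^c,g_m^c)_{m\ge0}$ be a singular system, measurable
in $c$, with $\F_c\varphi_m^c=\sigma_m^cg_m^c$ and $\sigma_m^c$ nonincreasing
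in $m$. Then $(\varphi_m^c)$ is an orthonormal basis of $L^2(W)$. In dimension
$p$ we take tensor products, indexed by $\mt m\in\N_0^p$. Set
$b_{\mt m}(t)=\langle F(t),\varphi_{\mt m}^{x_0t}\rangle$. In model
\eqref{eRC},
\begin{equation}\label{eq:cf}
\E\left[e^{itY}\,\middle|\,\mt X=x_0\mt u\right]=\F_{x_0t}[F(t)](\mt u),\qquad
c_{\mt m}(t):=\int_{[-1,1]^p}\F_{x_0t}[F(t)]\,\overline{g_{\mt m}^{x_0t}}
=\sigma_{\mt m}^{x_0t}b_{\mt m}(t).
\end{equation}
\cite{GG} also considers the white noise model
\begin{equation}\label{eWN}
Z_{\mt m}(t)=\int_0^t\sigma_{\mt m}^{x_0s}b_{\mt m}(s)ds
+\frac{\varsigma}{\sqrt n}B_{\mt m}(t),\qquad t\in\R,\ \mt m\in\N_0^p,
\end{equation}
where $\varsigma>0$ and the $B_{\mt m}$ are independent complex two-sided
Brownian motions.

\subsection{Sets of smooth and integrable functions}
Let $w\ge1$ be a weight on $\R$, and let $\phi$ and $(\omega_k)$ be finite and
nondecreasing with $\phi(0)=\omega_0=1$. Put
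$\Omega_c(h)^2=\sum_{\mt m}\omega_{|\mt m|_q}^2
|\langle h,\varphi_{\mt m}^c\rangle|^2$. The class $\mathcal H(l,M)$ of
\cite{GG} consists of the $f\in L^2(w\otimes W^{\otimes p})$ such that
\begin{equation}\label{eq:class}
\int\phi(|t|)^2\|F(t)\|^2dt\le2\pi l^2,\quad
\int\Omega_{x_0t}(F(t))^2dt\le2\pi l^2,\quad
\int\|f(a,\cdot)\|^2w(a)da\le M^2.
\end{equation}
We allow $M=\infty$, which gives the class denoted $\mathcal H(l)$ there.

\subsection{Interpolation}
Let $\underline a,t_0>0$. Let $\mathcal P$ be the orthogonal projector of
$L^2(\R)$ onto the space $PW(\underline a)$ of functions whose Fourier
transform is supported in $[-\underline a,\underline a]$, and let $\mathcal J$
be multiplication by $\indic\{|t|<t_0\}$. The operator $\mathcal{JP}$ is
Hilbert-Schmidt, so it attains its norm. This norm is less than $1$, since a
nonzero entire function cannot vanish on a half-line. Hence
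$\mathcal I=({\rm Id}-\mathcal{JP})^{-1}({\rm Id}-\mathcal J)$ is bounded and
fixes every $g\in PW(\underline a)$. For such $g$ and all $h\in L^2(\R)$,
\begin{equation}\label{eq:interp}
\|\mathcal Ih-g\|_2^2\le C\int_{|t|\ge t_0}|h-g|^2.
\end{equation}

\subsection{Risk}
The upper bounds are for
$\mathcal R(\widehat f,f)=\E[\int\|(\widehat f-f)(a,\cdot)\|^2da\,|\,\mathcal G]$.
The lower bounds are for the unweighted loss, which is smaller.

\section{Lower bounds}
For a class $\mathcal C$ and a rate $r$, we consider the statement
\begin{equation}\label{eq:lb}
\liminf_{n\to\infty}\ \inf_{\widehat f}\ \sup_{f\in\mathcal C}\
r(n)^{-2}\,\E\|\widehat f-f\|_2^2>0.
\end{equation}
In model \eqref{eRC} we take $\mathcal C=\mathcal H(l,M)\cap\mathcal D$ with
$M\le\infty$ large enough. In model \eqref{eWN} we take
$\mathcal C=\mathcal H(l,M)$ with any $0<M\le\infty$.

\begin{theorem}\label{th:lower}
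Let $q\in\{1,\infty\}$, $l,R,\sigma,\kappa,\eta>0$, $\phi$ be arbitrary, and
$\int_\R w(a)(1+a^2)^{-2}da<\infty$. If $W=W_{[-R,R]}$, then \eqref{eq:lb}
holds
\begin{enumerate}[(T1.1a)]
\item in model \eqref{eRC}, for any known law of $\mt X$ on $\mathcal X$ and
$\omega_k=(1\vee k)^\sigma$, with $r(n)=(\ln n/\ln_2n)^{-\sigma}$;
\item in model \eqref{eWN}, for any $(\omega_k)$, in particular
$\omega_k=e^{\kappa k\ln(k+1)}$, with $r(n)=n^{-\eta}$.
\end{enumerate}
If $W=\cosh(\cdot/R)$, then \eqref{eq:lb} holds in model \eqref{eWN}
\begin{enumerate}[(T1.2a)]
\item for $\omega_k=(1\vee k)^\sigma$, with $r(n)=(\ln n/\ln_2n)^{-\sigma}$;
\item for $\omega_k=e^{\kappa k}$, with $r(n)=n^{-\eta}$.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{GG} is the case $M=\infty$ with, in the same order, the rates
$$
\left(\frac{\ln n}{\ln_2n}\right)^{-((2+k_q/2)\vee\sigma)},\quad
\frac{n^{-\kappa/(2\kappa+2k_q)}}{\ln n},\quad
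\left(\ln\frac n{\ln n}\right)^{-(\overline\sigma\vee\sigma)},\quad
n^{-\kappa/(2\kappa+2k_q)},
$$
where $\overline\sigma>1/2$. Each is $O(r(n))$ for the corresponding rate above
when $\eta$ is small, so that theorem follows. Its condition
$\int_1^\infty w(a)a^{-4}da<\infty$ is the same as ours for the even monotone
weights used there. Its additional conditions on $\phi$ and $f_{\mt X}$ in
(T1.1a) are not needed.

\begin{remark}
By (T1.1b) and (T1.2b), no polynomial rate is attainable for the weights $w$ of
Theorem \ref{th:lower}. This does not contradict the polynomial upper bounds of
\cite{GG}, which are for weights growing faster than every power.
\end{remark}

\section{Estimation}
\subsection{Estimator}
Let $\tau=(\ln n)^2/\sqrt n$ and
$\mathcal A=\{(t,\mt m):\ 0<|t|\le n,\ |\mt m|_\infty\le n,\
\sigma_{\mt m}^{x_0t}\ge1/n\}$. The estimator is built in three steps.
\begin{enumerate}[(S.1)]
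\item For $(t,\mt m)\in\mathcal A$, with $U_j=0$ if the denominator vanishes,
set
$$U_j=\frac{e^{itY_j}\,\overline{g_{\mt m}^{x_0t}}(\mt X_j/x_0)}
{x_0^p\,\widehat f_{\mt X}(\mt X_j)},\qquad
\widehat c_{\mt m}(t)=\frac1n\sum_{j=1}^nU_j\indic\{|U_j|\le\sqrt n\}.$$
\item Set $\widehat b_{\mt m}(t)=\widehat c_{\mt m}(t)
\indic\{|\widehat c_{\mt m}(t)|>2\tau\}/\sigma_{\mt m}^{x_0t}$ on $\mathcal A$
and $\widehat b_{\mt m}(t)=0$ elsewhere. Set
$\widehat F(t)=\sum_{\mt m}\widehat b_{\mt m}(t)\varphi_{\mt m}^{x_0t}$.
\item Set $\widehat f=\F_{\rm 1st}^{-1}[\widehat F]$. If it is known that
$|\alpha|\le\underline a$, set
$\widetilde f=\F_{\rm 1st}^{-1}[\mathcal I\widehat F]$, where $\mathcal I$ acts
on $t$, $t_0=2A_0/x_0$, and $A_0=35/(1\wedge2R)$.
\end{enumerate}
Neither estimator depends on $q$, $\phi$, $(\omega_k)$, $l$, or $M$.

\subsection{Upper bounds}
Let $E_K$ be the event
$\{n\|\widehat f_{\mt X}-f_{\mt X}\|_{L^\infty(\mathcal X)}^2\le K\}$. Under
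the conditions on $\widehat f_{\mt X}$ in Theorem 4 of \cite{GG}, its
probability is uniformly close to $1$ for $K$ large. Bounds on $E_K$ therefore
imply bounds of the form $O_p(1)$ used there.

\begin{theorem}\label{th:upper}
Let Assumption \ref{ass} hold, $q\in\{1,\infty\}$,
$l,M,R,s,\sigma,\kappa,\mu,\underline a,K\in(0,\infty)$, and
$\phi=1\vee|\cdot|^s$. There is $C$ such that, for all $n\ge3$ and on $E_K$,
\begin{enumerate}[(T2.1)]
\item for both $W$, if $\omega_k=(1\vee k)^\sigma$ and $w=1\vee|\cdot|^\mu$,
then $\mathcal R(\widehat f,f)\le C(\ln n/\ln_2n)^{-2\sigma}$ for all
$f\in\mathcal H(l,M)\cap\mathcal D$;
\item if $W=W_{[-R,R]}$, $\omega_k=e^{\kappa k\ln(k+1)}$,
$w=W_{[-\underline a,\underline a]}$, and $s>\kappa(p+1)/(2k_q)$, then
$\mathcal R(\widetilde f,f)\le Cn^{-\kappa/(\kappa+k_q)}$ for all
$f\in\mathcal H(l,\infty)\cap\mathcal D$;
\item if $W=\cosh(\cdot/R)$, $\omega_k=e^{\kappa k}$, and
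$w=W_{[-\underline a,\underline a]}$, then $\mathcal H(l,\infty)=\{0\}$, so
every upper bound holds on $\mathcal H(l,\infty)\cap\mathcal D$.
\end{enumerate}
\end{theorem}

These are the three cases of Theorem 4 of \cite{GG}. The first is stated there
for $\mu=1$. The bound derived there for (T4.1a) contains an interpolation bias
of order $M^2/\ln n$, which exceeds the announced squared rate when
$\sigma>1/2$. This is why $\widehat f$ does not interpolate. By (T1.1a) and
(T2.1), $\widehat f$ is minimax adaptive for all $\sigma>0$ when
$W=W_{[-R,R]}$, $\mu<3$, and $M$ is large enough.

The second case is stated there with an extra logarithmic factor and the extra
condition $s>2p+1/2$. The third turns out to concern an empty set of densities.
We suspect that the class in (T2.2) is degenerate as well, but we neither prove
nor use this. We do not revisit the nonadaptive Theorems 2 and 3 of \cite{GG}.

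\appendix
\section{Proofs of the main results}
\subsection{Notations and preliminaries}
Let $f_0,f_1\in\mathcal C$ give the data the laws $\mathbb P_0,\mathbb P_1$.
Integrating
$\|\widehat f-f_0\|_2^2+\|\widehat f-f_1\|_2^2\ge\|f_0-f_1\|_2^2/2$ against
$\mathbb P_0\wedge\mathbb P_1$ gives Le Cam's bound
\begin{equation}\label{eq:lecam}
\max_{j}\E_j\|\widehat f-f_j\|_2^2\ge\tfrac14\|f_0-f_1\|_2^2
\left(1-{\rm TV}(\mathbb P_0,\mathbb P_1)\right).
\end{equation}
Fix an even Schwartz density $\psi$ such that $\lambda=\F[\psi]$ is supported
in $[-1,1]$. One can take the normalized square of the Fourier transform of a
real even bump function on $[-1/2,1/2]$. Then $\lambda$ is real, even, and
bounded by $1$.

Let $L_k$ be the orthonormal Legendre polynomials on $[-1,1]$. We use two
inequalities of Bernstein. The first is $\|g'\|_{L^1}\le\|g\|_{L^1}$ when
$\F[g]$ is supported in $[-1,1]$ (Theorem 11.3.3 in \cite{Boas}). The second is
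$(1-x^2)^{1/4}|L_k(x)|\le\sqrt{(2k+1)/(\pi k)}<1$ for $k\ge1$ and $|x|\le1$
(Theorem 7.3.3 in \cite{Sze}).

\subsection{Lower bounds}\ \\
\noindent{\bf Proof of (T1.1a).}
Let $N$ be the least integer with $N!\ge n$, so $N\sim\ln n/\ln_2n$, and let
$\gamma=N^{-\sigma}$. The polynomial $Q(x)=(1-x^2)L_{N+2}(x)$ is orthogonal on
$[-1,1]$ to the polynomials of degree less than $N$, and $|Q|\le1$ there. The
three-term recurrence gives
$\|xL_k\|_2^2=\sum_{j=k}^{k+1}j^2/(4j^2-1)\le2/3$, hence
$\|Q\|_2\ge\int QL_{N+2}\ge1/3$. For a constant $0<\varepsilon\le1$ chosen
below, set $\psi_\varepsilon=\varepsilon\psi(\varepsilon\,\cdot)$ and
$$
f_\pm(a,\mt b)=\psi_\varepsilon(a)h_\pm(\mt b),\qquad
h_\pm(\mt b)=\frac{1\pm\gamma Q(b_1/R)}{(2R)^p}\indic\{|\mt b|_\infty\le R\}.
$$

\noindent{\bf Step 1.} The functions $f_\pm$ are densities, and
$F_\pm(t)=\lambda(t/\varepsilon)h_\pm$ vanishes for $|t|>\varepsilon$. If
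$x_0\varepsilon\le c_0$, Lemma \ref{lem:taylor}(iii) and the triangle
inequality give $\Omega_{x_0t}(h_\pm)\le C(1+\gamma N^\sigma)\le C$ for
$0<|t|\le\varepsilon$. So the first two integrals in \eqref{eq:class} are at
most $C\varepsilon$, with $C$ independent of $\varepsilon$. Fix $\varepsilon$
so small that they are at most $2\pi l^2$ and that $Rx_0\varepsilon\le1$. The
third integral is at most $C\int\psi_\varepsilon^2w$, which is finite and
independent of $n$. Thus $f_\pm\in\mathcal C$.

\noindent{\bf Step 2.} We have $\|f_+-f_-\|_2\ge\gamma/C$ because
$\|Q\|_2\ge1/3$.

\noindent{\bf Step 3.} Given $\mt X=\mt x$, the two densities of $Y$ differ by
$$
\frac{2\gamma}{(2R)^p}\int_{[-R,R]^p}
\psi_\varepsilon(y-\mt b^\top\mt x)\,Q(b_1/R)\,d\mt b.
$$
Expand $\psi_\varepsilon(y-\mt b^\top\mt x)$ in $b_1$ at $0$. The terms of
degree less than $N$ integrate to zero against $Q(b_1/R)$. The integral form of
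the remainder has $L^1(dy)$ norm at most
$|b_1x_1|^N\|\psi_\varepsilon^{(N)}\|_{L^1}/N!\le(Rx_0\varepsilon)^N/N!\le1/n$.
The total variation distance is therefore at most $\gamma/n$ for one
observation, and at most $\gamma\to0$ for the sample. We conclude by
\eqref{eq:lecam}.\hfill$\square$

\medskip
\noindent{\bf Proof of (T1.1b), (T1.2a), and (T1.2b).}
We choose $N\ge1$ and $\gamma\to0$ in Step 4, with $N$ fixed except in (T1.2a).
Let $\varepsilon=\sqrt\gamma$ and let $n$ be large. We first exhibit real unit
vectors $h_t\in L^2(W^{\otimes p})$, even and of class $C^2$ in
$t\in[-\varepsilon,\varepsilon]$, such that for $t\ne0$
\begin{equation}\label{eq:profile}
\|\partial_th_t\|+\|\partial_t^2h_t\|\le C,\quad \|h_t\|_2\ge\frac1C,\quad
\Omega_{x_0t}(h_t)\le C\omega_{8N},\quad
\|\F_{x_0t}h_t\|_2\le C(Ax_0\varepsilon)^N.
\end{equation}

If $W=\cosh(\cdot/R)$, take for $h_t$ the normalization of
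$v_N\otimes(1/W)^{\otimes(p-1)}$, with $v_N$ from Lemma \ref{lem:poly}(iii). It
does not depend on $t$. Lemmas \ref{lem:poly}(iii) and \ref{lem:taylor} give
\eqref{eq:profile} with $C$ independent of $N$.

If $W=W_{[-R,R]}$, take
$h_t=\varphi_N^{x_0t}\otimes(\varphi_0^{x_0t})^{\otimes(p-1)}$. By \cite{SP},
$\varphi_m^c(R\,\cdot)$ is proportional to the $(m+1)$th eigenfunction of
$-\partial_x(1-x^2)\partial_x+(Rc)^2x^2$ on $[-1,1]$. This is a bounded
perturbation of Legendre's operator, whose eigenvalues $m(m+1)$ are simple and
isolated. For fixed $m$, the normalized eigenfunction can thus be chosen real
and analytic in $c^2$ near $0$ (Section VII.1.3 in \cite{Kato}). This gives the
first bound in \eqref{eq:profile} for fixed $N$. The others follow from
$\|h_t\|_2=1$, $\Omega_{x_0t}(h_t)=\omega_N$, and Lemma \ref{lem:taylor}(i).

We compare $f_0=0$ with the real function $f_1$ defined by
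$F_1(t)=\gamma\varepsilon^{-1/2}\lambda(t/\varepsilon)h_t$.

\noindent{\bf Step 1.} Two integrations by parts give
$$
(1+a^2)\|f_1(a,\cdot)\|\le\int\left(\|F_1\|+\|\partial_t^2F_1\|\right)dt
\le C\gamma\varepsilon^{-3/2}=C\gamma^{1/4}.
$$
So the third integral in \eqref{eq:class} tends to $0$. The first two are at
most $2\phi(1)^2\gamma^2$ and $C\gamma^2\omega_{8N}^2$. Hence
$f_1\in\mathcal C$ provided $\gamma\omega_{8N}$ is small enough.

\noindent{\bf Step 2.} By the Plancherel identity, $\|f_1\|_2\ge\gamma/C$.

\noindent{\bf Step 3.} By the Cameron-Martin formula, the Kullback-Leibler
divergence between the two laws is
$$
\frac n{2\varsigma^2}\int\|\F_{x_0t}F_1(t)\|_2^2dt
\le C\gamma^2\,n(Ax_0\varepsilon)^{2N}.
$$
By Pinsker's inequality, the total variation distance tends to $0$ provided
$n(Ax_0\varepsilon)^{2N}$ is bounded. Then \eqref{eq:lecam} gives \eqref{eq:lb}
with $r(n)=\gamma$.

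\noindent{\bf Step 4.} For (T1.1b) and (T1.2b), fix $N\ge1/\eta$ and take
$\gamma=n^{-1/N}$. Then $\gamma\omega_{8N}\to0$ and $n\varepsilon^{2N}=1$. For
(T1.2a), take $N=\lceil3\ln n/(\sigma\ln_2n)\rceil$ and
$\gamma=\gamma_0N^{-\sigma}$ with $\gamma_0$ small. For large $n$ we have
$Ax_0\varepsilon\le N^{-\sigma/4}$, so
$n(Ax_0\varepsilon)^{2N}\le nN^{-\sigma N/2}\le1$.\hfill$\square$

\subsection{Upper bounds}
We work on $E_K$ and conditionally on $\mathcal G$. We may assume that $n$ is
large, because for bounded $n$ the estimators and $f$ have bounded norms.

\begin{lemma}\label{lem:oracle}
For large $n$, all $\mt m$, and almost all $t$,
$$
\E|\widehat b_{\mt m}(t)-b_{\mt m}(t)|^2\le
|b_{\mt m}(t)|^2\wedge\frac{9\tau^2}{(\sigma_{\mt m}^{x_0t})^2}+\frac1{n^{p+2}}
\quad\text{if }(t,\mt m)\in\mathcal A.
$$
\end{lemma}
\noindent{\bf Proof.}
We drop $t$ and $\mt m$. On $E_K$,
$|f_{\mt X}/\widehat f_{\mt X}-1|\le C/\sqrt n$. By \eqref{eq:cf} and
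$\|g\|_2=1$, we have $|c|\le2^{p/2}$, $|\E U_j-c|\le C/\sqrt n$, and
$\E|U_j|^2\le C$. Truncation moves the mean by at most $\E|U_j|^2/\sqrt n$, so
$|\E\widehat c-c|\le\tau/2$. Bernstein's deviation inequality, applied to the
real and imaginary parts, gives
$$
\mathbb P(|\widehat c-c|>\tau)\le
4\exp\left(-\frac{n\tau^2}{C(1+\sqrt n\,\tau)}\right)\le4e^{-(\ln n)^2/C}.
$$
Suppose $|\widehat c-c|\le\tau$. If $|\widehat c|>2\tau$, the error on $c$ is
at most $\tau\le|c|$. Otherwise it equals $|c|\le3\tau$. In both cases it is at
most $|c|\wedge3\tau$. On the complementary event we use
$|\widehat b-b|\le n(\sqrt n+2^{p/2})$.\hfill$\square$

\medskip
Outside $\mathcal A$ the error is $|b_{\mt m}(t)|$, and $\mathcal A$ has
measure at most $Cn^{p+1}$. Let
$\mathcal B=\{t_0\le|t|\le T,\ |\mt m|_q\le N\}$ and
$V=\sum_{|\mt m|_q\le N}\int_{t_0\le|t|\le T}(\sigma_{\mt m}^{x_0t})^{-2}dt$.
If $\mathcal B\subseteq\mathcal A$, we use the second term of the minimum on
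$\mathcal B$ and the first elsewhere. With \eqref{eq:class}, this yields
\begin{equation}\label{eq:oracle}
\E\int_{|t|\ge t_0}\|\widehat F-F\|^2dt\le
9\tau^2V+\frac{2\pi l^2}{\phi(T)^2}+\frac{2\pi l^2}{\omega_{N+1}^2}+\frac Cn.
\end{equation}
Moreover, by Lemma \ref{lem:sv}, for $|\mt m|_q\le N$,
\begin{equation}\label{eq:svp}
(\sigma_{\mt m}^c)^{-2}\le
|c|^p\left(A_0\left(1\vee\frac{N+1}{|c|}\right)\right)^{2k_qN+p}.
\end{equation}

\noindent{\bf Proof of (T2.1).}
Here $t_0$ is only a parameter of the proof. Take
$t_0=N^{-4\sigma/(1\wedge\mu)}$ and $T=N^{\sigma/s}$. By \eqref{eq:svp}, there
is a constant $D\ge1$ such that $(\sigma_{\mt m}^{x_0t})^{-2}\le N^{DN}$ on
$\mathcal B$ for all $N\ge2$. Take $N=\lfloor\ln n/(2D\ln_2n)\rfloor$, so that
$N^{DN}\le\sqrt n$. Then $\mathcal B\subseteq\mathcal A$ and
$\tau^2V\le n^{-1/2+o(1)}$, so \eqref{eq:oracle} is at most $CN^{-2\sigma}$.

By Lemma \ref{lem:oracle}, the frequencies $|t|<t_0$ contribute at most
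$\int_{|t|<t_0}\|F\|^2+C/n$. Split $f$ at $|a|=t_0^{-1/2}$. Apply the
Cauchy-Schwarz inequality to the inner part and the Plancherel identity to the
outer part. This gives
$$
\int_{|t|<t_0}\|F(t)\|^2dt\le8M^2t_0^{1/2}+4\pi M^2t_0^{\mu/2}\le CN^{-2\sigma}.
$$
We conclude by the Plancherel identity.\hfill$\square$

\medskip
\noindent{\bf Proof of (T2.2).}
For almost all $\mt b$, $F(\cdot)(\mt b)\in PW(\underline a)$. By
\eqref{eq:interp}, it suffices to bound \eqref{eq:oracle} with $x_0t_0=2A_0$.
Let $\vartheta=\kappa/(\kappa+k_q)$, $T=n^{\vartheta/(2s)}$, and let $N$ be the
largest integer with $\omega_N^2\le n^\vartheta$. The last three terms of
\eqref{eq:oracle} are at most $Cn^{-\vartheta}$. Also $N$ has order
$\ln n/\ln_2n$ and $(N+1)^{2k_qN}\le n^{1-\vartheta}$. The condition on $s$
means that $T^{p+1}=n^{1-\vartheta-\zeta}$ for some $\zeta>0$.

The bound \eqref{eq:svp} is at most $CN^p4^{-N}n^{1-\vartheta}$ for
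$2A_0\le|c|\le N+1$, and at most $T^pn^{o(1)}$ for $N+1\le|c|\le x_0T$. Hence
$\mathcal B\subseteq\mathcal A$ and
$$V\le n^{1-\vartheta}\left(CN^{2p+1}4^{-N}+n^{-\zeta+o(1)}\right).$$
Since $4^N$ exceeds every power of $\ln n$, we get
$\tau^2V=o(n^{-\vartheta})$.\hfill$\square$

\medskip
\noindent{\bf Proof of (T2.3).}
Let $f\in\mathcal H(l,\infty)$, $c=x_0t$, and $t_0=\pi p/(2R\kappa x_0)$. For
$|t|\ge t_0$, Lemma \ref{lem:sv} gives
$(\sigma_{\mt m}^c)^{-2}\le e^\kappa|c|^p\omega_{|\mt m|_q}$. So, for almost
all such $t$, the series
$h_t=\sum_{\mt m}b_{\mt m}(t)(\sigma_{\mt m}^c)^{-2}\varphi_{\mt m}^c$
converges and $F(t)=\F_c^*\F_ch_t$. Writing out the adjoint, this reads
\begin{equation}\label{eq:cone}
\F[W^{\otimes p}F(t)](\mt\xi)
=(2\pi/|c|)^p\,\indic\{|\mt\xi|_\infty\le|c|\}\,\F[h_t](\mt\xi).
\end{equation}
In particular,
$\|W^{\otimes p}F(t)\|_2^2=(2\pi/|c|)^p\sum_{\mt m}
|b_{\mt m}(t)/\sigma_{\mt m}^c|^2\le C\Omega_c(F(t))^2$, which is integrable on
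$|t|\ge t_0$. By \eqref{eq:interp} with $h=0$, applied for each $\mt b$, we get
$W^{\otimes p}f\in L^2(\R^{p+1})$.

The Fourier transform $G(t,\mt\xi)$ of $W^{\otimes p}f$ is entire in $t$ for
almost all $\mt\xi$, because $f$ vanishes for $|a|>\underline a$. By
\eqref{eq:cone}, it vanishes for $t_0<t<|\mt\xi|_\infty/x_0$. Hence
$G(\cdot,\mt\xi)=0$ for almost all $|\mt\xi|_\infty>x_0t_0$. For almost all
$t>t_0$, the analytic function $\F[h_t]$ thus vanishes on
$\{x_0t_0<|\mt\xi|_\infty<x_0t\}$, so $F(t)=0$. Analyticity in $t$ gives
$f=0$.\hfill$\square$

\section{Harmonic analysis}
\subsection{Polynomials}
Let $\delta_m=\|b^m/W\|/m!$. For $m\ge1$, we have $\delta_m\le A^m/m!$ if
$W=W_{[-R,R]}$. If $W=\cosh(\cdot/R)$, we have $\delta_m\le A^m$, because
$\int b^{2m}/W\le4R^{2m+1}(2m)!$.

\begin{lemma}\label{lem:poly}
Let $Q=\sum_{k\le N}a_kb^k$ and $|Q|_*=\sum_kk!|a_k|$.
\begin{enumerate}[(i)]
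\item $\sum_k|a_k|\le A^{N+1}\|Q\|_{L^2([-1,1])}$.
\item $\delta_m|Q|_*\le A^m\|Q/W\|$ for all $m>N$.
\item If $W=\cosh(\cdot/R)$ and $N\ge1$, there is a real $v_N\in\Pi_{4N}$ with
$N$ vanishing moments, $\|v_N\|=1$, and $\|v_N\|_2^2\ge1/(4\pi)$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.}
By the three-term recurrence, the absolute values of the coefficients of $L_k$
sum to at most $3^k\sqrt{k+1/2}$. Expanding $Q$ in this basis gives (i). For
$W=W_{[-R,R]}$, (ii) follows by rescaling, since $k!\le m!$.

Let now $W=\cosh(\cdot/R)$ and $\varrho=\pi R/2$. Define the classical
Meixner-Pollaczek system $e_k=Q_k/W$, where $\deg Q_k=k$, by $e_{-1}=0$,
$Q_0=1/\sqrt{\pi R}$, and
\begin{equation}\label{eq:rec}
b\,e_k=\varrho\left(ke_{k-1}+(k+1)e_{k+1}\right).
\end{equation}
Starting from $\F[1/W](\xi)=\pi R/\cosh(\varrho\xi)$ and differentiating,
induction gives
$$\F[e_k](\xi)=\sqrt{\pi R}\,\frac{(iz)^k}{\cosh(\varrho\xi)},\qquad
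z=\tanh(\varrho\xi).$$
So $e_k$ has $k$ vanishing moments, and the $e_k$ are orthogonal. They have
norm $1$, since $\|e_0\|=1$ and, by \eqref{eq:rec}, the identity
$\braket{be_k,e_{k+1}}=\braket{e_k,be_{k+1}}$ reads $\|e_{k+1}\|=\|e_k\|$.

Because $|bQ_k|_*\le(k+1)|Q_k|_*$, \eqref{eq:rec} gives
$|Q_{k+1}|_*\le|Q_k|_*/\varrho+|Q_{k-1}|_*$. Hence $|Q_k|_*\le A^{k+1}$, and
(ii) follows by expanding $Q$ in the $Q_k$. For (iii), take
$v_N=N^{-1/2}\sum_{j=N}^{2N-1}(-1)^je_{2j}$. By the Plancherel identity,
$$
\|v_N\|_2^2=\frac1{\pi N}\int_{-1}^1\Big(\sum_{j=N}^{2N-1}z^{2j}\Big)^2dz
=\frac1{\pi N}\sum_{j,k=N}^{2N-1}\frac2{2j+2k+1}\ge\frac1{4\pi}.
\qquad\square
$$

\subsection{Singular functions and singular values}
\begin{lemma}\label{lem:taylor}
Let $0<|c|\le1$ and $m\ge1$.
\begin{enumerate}[(i)]
\item $\sigma_0^c\le A$ and $\sigma_m^c\le(A|c|)^m$. If $h$ has $m$ vanishing
moments, $\|\F_ch\|_2\le(A|c|)^m\|h\|$.
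\item If $h\in\Pi_N$ and $m>2N$, then
$|\braket{h,\varphi_m^c}|^2\le(A|c|)^m\|h\|^2$.
\item If $\omega_k=(1\vee k)^\sigma$ or $\omega_k=e^{\kappa k}$, there are
$c_0>0$ and $C$, independent of $N$, such that
$\Omega_c(h)\le C\omega_{2N}\|h\|$ for all $0<|c|\le c_0$ and
$h=v\otimes(1/W)^{\otimes(p-1)}$ with $v\in\Pi_N$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.}
Let $\mathcal T_mh(u)=\sum_{k<m}\nu_k(h)(icu)^k/k!$. Taylor's formula for
$e^{icub}$ and the Cauchy-Schwarz inequality give
$$\|\F_ch-\mathcal T_mh\|_2\le\sqrt2\,\delta_m|c|^m\|h\|.$$
Since $\mathcal T_m$ has rank at most $m$, we get
$\sigma_m^c\le\sqrt2\,\delta_m|c|^m$. This also holds for $m=0$, and (i)
follows.

Take $h=\varphi_m^c$ in the display. As $\|\F_c\varphi_m^c\|_2=\sigma_m^c$, the
polynomial $\mathcal T_m\varphi_m^c$ has norm at most
$2\sqrt2\,\delta_m|c|^m$. By Lemma \ref{lem:poly}(i),
$|\nu_k(\varphi_m^c)|\le A^mk!\,\delta_m|c|^{m-k}$ for $k<m$. For
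$h=Q/W\in\Pi_N$, Lemma \ref{lem:poly}(ii) then yields
$$
|\braket{h,\varphi_m^c}|\le\sum_{k\le N}|a_k||\nu_k(\varphi_m^c)|
\le A^m|c|^{m-N}\delta_m|Q|_*\le A^{2m}|c|^{m/2}\|h\|,
$$
which is (ii).

For (iii), $\omega_{|\mt m|_q}\le C\prod_j\omega_{m_j}$ bounds $\Omega_c(h)^2$
by a product of one-dimensional sums. By (ii), the first is at most
$(\omega_{2N}^2+\sum_m\omega_m^2(Ac_0)^m)\|v\|^2$, and the series converges for
small $c_0$. The others are the case $N=0$.\hfill$\square$

\medskip
The last lemma is only used for Theorem \ref{th:upper}.
\begin{lemma}\label{lem:sv}
For both $W$, all $c\neq0$, and $m\ge0$,
$$|c|(\sigma_m^c)^2\ge
\left(\frac1{A_0}\left(1\wedge\frac{|c|}{m+1}\right)\right)^{2m+1}.$$
If $W=\cosh(\cdot/R)$, also $|c|(\sigma_m^c)^2\ge e^{-\pi(m+1)/(2R|c|)}$.
\end{lemma}
\noindent{\bf Proof.}
Divide a centered interval into $m+1$ pieces of length $d$. Let $h$ take the
values $a_0,\dots,a_m$ on them and $0$ elsewhere. Set $Q(z)=\sum_ja_jz^j$ and
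$\theta=\pi\wedge|c|d$. For $|d\xi|\le\pi$, we have
$|\F[h](\xi)|=|2\sin(d\xi/2)/\xi|\,|Q(e^{id\xi})|\ge(2d/\pi)|Q(e^{id\xi})|$.
Therefore
$$
|c|\,\|\F_ch\|_2^2\ge\frac{4d}{\pi^2}\int_{-\theta}^\theta|Q(e^{iy})|^2dy,
\qquad\|h\|_2^2=d\sum_j|a_j|^2.
$$
These $h$ form a space of dimension $m+1$, so the max-min principle applies.
For $W=\cosh(\cdot/R)$, the choice $d=\pi/|c|$ gives the second bound, by
Parseval's identity and $\|h\|^2\le\cosh((m+1)d/(2R))\|h\|_2^2$.

For the first bound, take $d=2R/(m+1)$, so that $\|h\|^2\le\cosh(1)\|h\|_2^2$.
Interpolate $Q$ at the points $z_j=e^{i(y+j\theta/(m+1))}$, $0\le j\le m$,
which satisfy $|z_j-z_k|\ge2\theta|j-k|/(\pi(m+1))$. On the unit circle, the
moduli of the Lagrange polynomials sum to at most
$\sum_j(\pi(m+1)/\theta)^m/(j!(m-j)!)\le(2\pi e/\theta)^m$. Hence
$$\sum_j|a_j|^2\le\max_{|z|=1}|Q(z)|^2
\le(2\pi e/\theta)^{2m}\sum_j|Q(z_j)|^2.$$
Integrating over $y\in[0,\theta/(m+1)]$, we obtain
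$$
|c|(\sigma_m^c)^2\ge\frac{4\theta}{\pi^2\cosh(1)(m+1)}
\left(\frac\theta{2\pi e}\right)^{2m}\ge\left(\frac\theta{35}\right)^{2m+1}.
$$
We conclude because $\theta\ge(1\wedge2R)(1\wedge|c|/(m+1))$.\hfill$\square$

\end{document}
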